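\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}

\DeclareMathOperator{\codim}{codim}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ve}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\title{A short proof of Peluse's theorem on L-shaped configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p\geq 5$ be prime. We give a short proof that a subset of $\F_p^n\times\F_p^n$ with no configuration $(x,y),(x,y+z),(x,y+2z),(x+z,y)$, $z\neq 0$, has density $O_p(1/\log_7 p^n)$, where $\log_7$ is the seven-fold iterated logarithm. This recovers a theorem of Peluse. The proof uses no directional uniformity norms, and its only nonelementary input is the inverse theorem for the $U^4$-norm.
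\end{abstract}

\maketitle

\section{Introduction}

By the multidimensional Szemer\'edi theorem of Furstenberg and Katznelson~\cite{FK}, a subset of $\Z^d$ of positive upper density contains a dilated and translated copy of every finite pattern. A bound in the finite form of this theorem is called \emph{reasonable} if it saves at least a fixed iterate of the logarithm. Gowers~\cite{Gowers} proved reasonable bounds when $d=1$. Shkredov~\cite{Shkredov} did so for the corners $(x,y),(x,y+z),(x+z,y)$, for which Jaber, Liu, Lovett, Ostuni and Sawhney~\cite{JLLOS} have since obtained quasipolynomial bounds.

The first two-dimensional pattern with four points to be treated was the \emph{L-shaped configuration}
\[
  (x,y),\ (x,y+z),\ (x,y+2z),\ (x+z,y),
\]
in the finite field model. Call a set \emph{L-free} if it contains no such configuration with $z\neq 0$, and write $\log_m$ for the $m$-fold iterated logarithm.

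\begin{theorem}[Peluse~\cite{Peluse}]\label{peluse}
There are absolute constants $m$ and $C$ such that, if $p\geq 11$ is prime, $n\geq C$ and $N=p^n$, then every L-free set $S\subset\F_p^n\times\F_p^n$ has $|S|\ll_p N^2/\log_m N$.
\end{theorem}

Peluse's proof is long. It develops a localized inverse theory for directional uniformity norms, together with a theory of pseudorandom families of affine subspaces, and it uses the inverse theorem of Gowers and Mili\'cevi\'c~\cite{GM20} for the $U^{8}$- and $U^{10}$-norms. Our purpose is to give a much simpler proof, which yields the following.

\begin{theorem}\label{main}
There is an absolute constant $C$ such that, if $p\geq 5$ is prime, $n\geq C$ and $N=p^n$, then every L-free set $S\subset\F_p^n\times\F_p^n$ satisfies
\[
  |S|\ll_p\frac{N^2}{(\log_6 N)^{1/3}}.
\]
In particular, Theorem~\ref{peluse} holds with $m=7$.
\end{theorem}

We quote only the Chevalley--Warning theorem and the inverse theorem for the $U^4$-norm on $\F_p^n$. The latter is a lower-degree case of the inverse theorem used in~\cite{Peluse}, and Peluse~\cite{PeluseU4} has recently given another proof of it. Some input of this kind is to be expected: applied to the set $\{(x,y):y-x\in E\}$, Theorem~\ref{main} bounds the size of a set $E$ with no four-term progression. The value of $m$ is not the main point, since the recent quasipolynomial inverse theorem of Mili\'cevi\'c~\cite{MilUk} should also greatly reduce the value obtained in~\cite{Peluse}.

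We keep Shkredov's density-increment scheme, and our pseudorandomization step is a streamlined form of Peluse's. The difference lies in how the increment is found. We combine an observation from Ajtai and Szemer\'edi's proof of the corners theorem~\cite{AS} with the densification method of Conlon, Fox and Zhao~\cite{CFZ1,CFZ2}.

Section~\ref{outline} describes the argument and states its four main lemmas. Sections~\ref{prelims} and~\ref{webs} contain some standard estimates and the proof of the first lemma. The other three are proved in Sections~\ref{controlsec},~\ref{incsec} and~\ref{pseudo}, and Theorem~\ref{main} is deduced in Section~\ref{dinc}.

\section{Outline of the proof of Theorem~\ref{main}}\label{outline}

We first fix notation. The prime $p\geq 5$ is fixed, and constants may depend on it. The letter $G$ denotes a finite-dimensional vector space over $\F_p$. We identify sets with their indicator functions, and write $\E f$ for the average of $f$ over its domain and $\E_Uf$ for its average over a subset $U$. With $e_p(a):=e^{2\pi ia/p}$ and any choice of coordinates on $G$, we put $\widehat f(\xi):=\E_xf(x)e_p(-\xi\cdot x)$. The Gowers norms are given by
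\[
  \|f\|_{U^s}^{2^s}:=\E_{x,h_1,\dots,h_s\in G}\Delta_{h_1}\cdots\Delta_{h_s}f(x),\qquad\text{where }\Delta_hf(x):=f(x)\overline{f(x+h)}.
\]

We use the inverse theorem of Gowers and Mili\'cevi\'c~\cite{GM17}, with the bound proved by Kim, Li and Tidor~\cite[Theorem~1.4]{KLT}.

\begin{theorem}\label{U4}
There is a constant $A\geq 1$, depending only on $p$, with the following property. For $0<\ve\leq 1/3$, set
\[
  \kappa=\kappa(\ve):=1/\exp\exp\left((\log(1/\ve))^A\right).
\]
If $f:G\to[-1,1]$ and $\|f\|_{U^4}\geq\ve$, then $|\E_xf(x)e_p(P(x))|\geq\kappa$ for some polynomial $P:G\to\F_p$ of degree at most $3$.
\end{theorem}

L-shaped configurations in $G^2=G\times G$ are counted by
\[
  \Lambda(f_0,f_1,f_2,g):=\E_{x,y,z\in G}f_0(x,y)f_1(x,y+z)f_2(x,y+2z)g(x+z,y).
\]
A \emph{column} is a set $\{x\}\times G$. The first three points of a configuration form a progression in a column, and we call the fourth point the \emph{apex}.

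\subsection{A review of earlier arguments}

Ajtai and Szemer\'edi observed that if a set has no corners, then its points on any one diagonal determine a Cartesian product that it essentially avoids. This gives a density increment on another product set. Passing from there to a subgrid at every step is too expensive for a reasonable bound. Shkredov instead runs the whole iteration relative to product sets, and after each step restricts to a large structured set on which both factors are pseudorandom; see~\cite{GreenFF} for the finite field version. For this to work, the size of the increment must not depend on the density of the product set.

Peluse follows Shkredov's scheme. She compares $\Lambda(S,S,S,S)$ with the count in a random set by replacing the first, second and third copies of $S$ in turn. The first replacement detects Fourier bias in the individual columns of $S$. Her structured sets therefore have the form $B(y)C(x+y)D(2x+y)\Phi(x,y)$, where each nonempty column of $\Phi$ is an affine subspace that varies with the column. Much of the work in~\cite{Peluse} goes into producing $\Phi$, making it pseudorandom, and counting relative to it.

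\subsection{An outline of our argument}

We replace only the copy of $S$ at the apex. What remains is the number of three-term progressions in the columns of $S$. This number may be far from random, but we only need a lower bound for it, and Roth's theorem supplies one. Bias in the columns is thus harmless, and $\Phi$ never appears. Our structured sets are the following.

\begin{definition}
The \emph{web} defined by $B_0,B_1,B_2\subset G$ is the set
\[
  T:=\{(x,y)\in G^2:y+jx\in B_j\text{ for }j=0,1,2\}.
\]
Let $\beta_j$ be the density of $B_j$. The web is \emph{$\ve$-uniform} if $\|B_j-\beta_j\|_{U^4}\leq\ve$ for each $j$.
\end{definition}

A web always comes with its three defining sets. For a nonempty web $T$ we write
\[
  \beta:=\beta_0\beta_1\beta_2,\qquad\nu_j(x,y):=\frac{B_j(y+jx)}{\beta_j},\qquad\nu:=\nu_0\nu_1\nu_2=\frac{T}{\beta},
\]
and we define the \emph{cut norm} of $g:G^2\to\R$ relative to $T$ by
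\[
  \|g\|_T:=\max_{\chi_0,\chi_1,\chi_2:G\to\{\pm1\}}\E_{x,y}\,g(x,y)\nu(x,y)\chi_0(y)\chi_1(x+y)\chi_2(2x+y).
\]

Webs are adapted to the problem because the $j$th linear form takes the same value, $y+jx+jz$, at the point $(x,y+jz)$ and at the apex $(x+z,y)$. So if a progression in a column lies in $T$, then so does its apex. That is,
\begin{equation}\label{closed}
  \Lambda(S,S,S,T)=\Lambda(S,S,S,1)\qquad\text{for all }S\subset T.
\end{equation}
For the same reason, if $S$ is L-free and contains $\{t\}\times E$, then the web defined by $E$, $E+t$ and $E+2t$ meets $S$ only in the column $\{t\}\times G$. This is the analogue of the observation of Ajtai and Szemer\'edi.

There is one obstacle. When $S$ lies in a sparse web $T$, the new web is only a tiny part of $T$, so the increment it gives shrinks with the density of $T$. Densification removes this loss. If $T$ is uniform, the sparse sets $E+jt$ can be exchanged, one at a time, for sign patterns on the whole of $B_j$.

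\subsection{Key intermediate results}

The first lemma is a lower bound for the count~\eqref{closed}.

\begin{lemma}[Estimation of $\Lambda(S,S,S,T)$]\label{lower}
There is a constant $C_1\geq 4$ with the following property. Let $0<\sigma\leq 1$ and $\lambda:=\exp(-C_1\sigma^{-3})$. Let $T$ be a nonempty $\ve$-uniform web with $\ve\leq\lambda\beta^6$. If $S\subset T$ has density at least $\sigma$ in $T$, then $\sigma\Lambda(S,S,S,T)\geq 5\lambda\beta^3$.
\end{lemma}

The second is the heart of the proof. Note that its conclusion does not involve $\beta$.

\begin{lemma}[Control by the cut norm]\label{control}
Let $0<\lambda\leq 1$, and let $T$ be a nonempty $\ve$-uniform web with $\ve\leq\lambda^8\beta^5/3$. If $S\subset T$ and $g:G^2\to[-1,1]$ satisfy $|\Lambda(S,S,S,g)|\geq 4\lambda\beta^3$, then $\|g\|_T\geq 4\lambda^8$.
\end{lemma}

Together they give an increment.

\begin{lemma}[Density-increment]\label{increment}
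Let $0<\sigma\leq 1$ and $\delta:=\exp(-9C_1\sigma^{-3})$. Let $T$ be an $\ve$-uniform web of density $\tau>0$ in $G^2$, where $|G|^{-1}\leq\ve\leq\delta\tau^{18}$. If $S\subset T$ is L-free and has density $\alpha\geq\sigma$ in $T$, then there is a web $T'\subset T$ with $\E(S-\alpha)T'\geq 3\delta\tau$.
\end{lemma}

The last lemma restores uniformity. A \emph{cell} of dimension $k$ is a set $Q=(a+V)\times(b+V)$, where $V\leq G$ has dimension $k$. Translation by $-(a,b)$ identifies $Q$ with $V^2$ and preserves L-shaped configurations. It takes $T\cap Q$ to the web in $V^2$ defined by the sets $(B_j-b-ja)\cap V$. If that web is $\ve$-uniform, we say that $T$ is \emph{$\ve$-uniform on $Q$}.

\begin{lemma}[Pseudorandomization]\label{pseudoprop}
Let $0<\ve\leq 1/3$ and $M:=\lceil 4\ve^{-1}\kappa(\ve)^{-2}\rceil$. Suppose that $\dim G\geq k^{64^M}$ for some integer $k\geq 2$. For every web $T\subset G^2$ and every $F:G^2\to[-1,1]$, there is a cell $Q$ of dimension at least $k$ such that $T$ is $\ve$-uniform on $Q$ and $\E_QF\geq\E F-3\ve$.
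\end{lemma}

\section{Additional preliminaries}\label{prelims}

We need two standard results, which we prove in the forms that suit us. The first is a version of the generalized von Neumann inequality~\cite{Gowers,GT}.

A linear form $\psi(\mathbf{x})=c_1x_1+\dots+c_rx_r$ with coefficients in $\F_p$ can be evaluated both on $G^r$ and on $\F_p^r$. For $v\in\F_p^r$ and $h\in G$, let $hv:=(v_1h,\dots,v_rh)\in G^r$. A function $F$ on $G^r$ is \emph{invariant in the direction $v$} if $F(\mathbf{x}+hv)=F(\mathbf{x})$ for all $\mathbf{x}$ and $h$.

\begin{lemma}\label{gvn}
Let $s\geq 1$ and $f:G\to\C$. Suppose that each of $F_1,\dots,F_s:G^r\to\C$ is invariant in some direction on which $\psi$ does not vanish. Then
\[
  \left|\E_{\mathbf{x}}f(\psi(\mathbf{x}))\prod_{i=1}^sF_i(\mathbf{x})\right|\leq\|f\|_{U^s}\prod_{i=1}^s\|F_i\|_\infty.
\]
\end{lemma}
\begin{proof}
We may assume that $\|F_i\|_\infty\leq1$ for all $i$. Let $v$ be the direction belonging to $F_s$. Replace $\mathbf{x}$ by $\mathbf{x}+hv$, average over $h$, and apply the Cauchy--Schwarz inequality in $\mathbf{x}$. The square of the left-hand side is then at most
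\[
  \E_h\E_{\mathbf{x}}(\Delta_{\psi(v)h}f)(\psi(\mathbf{x}))\prod_{i<s}\Delta_{hv}F_i(\mathbf{x}).
\]
If $s=1$, this equals $|\E f|^2$. If $s>1$, note that $\Delta_{hv}F_i$ retains the invariance of $F_i$. By induction and H\"older's inequality, the expression is at most $\E_h\|\Delta_hf\|_{U^{s-1}}\leq\|f\|_{U^s}^2$.
\end{proof}

We always apply this with $s=4$, adding factors equal to $1$ if there are fewer than four.

The second result is Roth's theorem relative to a Fourier-uniform majorant, in the spirit of~\cite{GreenRoth} and~\cite[Chapter~10]{TV}. The proof is Meshulam's~\cite{Meshulam}, with a Tomas--Stein restriction estimate in place of Parseval's identity.

\begin{lemma}\label{roth}
Let $0<a,\beta\leq1$, and set $K:=\lceil 20/a^3\rceil$ and $\zeta:=p^{-3K}$. Suppose that $f,w:G\to\R$ satisfy $0\leq f\leq w\leq1/\beta$, $\E f\geq a$ and $\|\widehat{w-1}\|_\infty\leq\zeta\beta^4$. Then
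\[
  \E_{y,z}f(y)f(y+z)f(y+2z)\geq\zeta.
\]
\end{lemma}
\begin{proof}
Let $\theta:=a^3/10$, so that $\theta\geq 2/K\geq p^{-K}$. Consider an affine subspace $U$ of codimension at most $K$, identified with a vector space by translation. Each Fourier coefficient of $(w-1)|_U$ is a sum of at most $p^K$ Fourier coefficients of $w-1$, multiplied by phases. It therefore has modulus at most $p^K\zeta\beta^4\leq\theta^2\beta^4$. In particular, $\E_Uf\leq\E_Uw\leq2$.

Choose such a $U$ to maximize $\E_Uf-\theta\codim U$. Comparison with $G$ shows that $\E_Uf\geq a$ and $\codim U<2/\theta\leq K$. From now on, take averages and Fourier transforms on $U$. For $\xi\neq0$, the averages of $f-\E f$ on the $p$ level sets of $y\mapsto\xi\cdot y$ sum to zero, and by maximality each is at most $\theta$. Their mean modulus is then at most $2\theta$, so $|\widehat f(\xi)|\leq2\theta$.

Put
\[
  X:=\sum_{\xi\neq0}|\widehat f(\xi)|^3\qquad\text{and}\qquad\phi(y):=\sum_{\xi\neq0}|\widehat f(\xi)|\widehat f(\xi)e_p(\xi\cdot y).
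\]
Then $X=\E f\overline{\phi}$, $\sum|\widehat\phi|^2\leq2\theta X$ and $\sum|\widehat\phi|\leq\E f^2\leq\beta^{-2}$. Apply the Cauchy--Schwarz inequality, write $w=1+(w-1)$, and expand $|\phi|^2$ in characters. This gives
\[
  X^2\leq\E w\cdot\E w|\phi|^2\leq2\left(\sum|\widehat\phi|^2+\theta^2\beta^4\Big(\sum|\widehat\phi|\Big)^2\right)\leq4\theta X+2\theta^2,
\]
so $X\leq5\theta$. By H\"older's inequality, the average of $f(y)f(y+z)f(y+2z)$ over progressions in $U$ is
\[
  \sum_\xi\widehat f(\xi)^2\widehat f(-2\xi)\geq a^3-X\geq5\theta.
\]
These make up a proportion at least $p^{-2K}$ of the progressions in $G$, and $5\theta p^{-2K}\geq\zeta$.
\end{proof}

\section{Pseudorandomness of webs}\label{webs}

In this section and the next, $T$ is a nonempty $\ve$-uniform web. We show that most of its columns are Fourier uniform, and deduce Lemma~\ref{lower}.

\begin{lemma}\label{columns}
Let $\mu\in\{\nu,\nu_0,\nu_1,\nu_2\}$. If one of $f_0,f_1,f_2:G^2\to\C$ equals $\mu-1$ and the other two have modulus at most $1$, then $|\Lambda(f_0,f_1,f_2,1)|\leq3\ve/\beta$. In particular,
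\begin{equation}\label{fourier}
  |\E\nu-1|\leq\E_x\max_\xi\left|\E_y(\nu(x,y)-1)e_p(-\xi\cdot y)\right|\leq\frac{3\ve}{\beta}.
\end{equation}
\end{lemma}
\begin{proof}
Suppose that $f_j=\mu-1$. After shifting $y$, the average is
\[
  \E_{x,y,z}(\mu(x,y)-1)\prod_{l\neq j}f_l(x,y+(l-j)z).
\]
By telescoping, $\mu-1$ is a sum of at most three terms $(\nu_i-1)\prod_{k\in I}\nu_k$ with $i\notin I$. For each term, apply Lemma~\ref{gvn} with $\psi(x,y,z)=y+ix$ and $f=(B_i-\beta_i)/\beta_i$. The factor $\nu_k$ is invariant in the direction $(1,-k,0)$, and the factor involving $f_l$ is invariant in the direction $(0,j-l,1)$. The values of $\psi$ on these directions are $i-k$ and $j-l$, which are nonzero. There are at most four factors, so each term contributes at most $\ve/\beta$.

For~\eqref{fourier}, let $\xi_x$ attain the maximum for each $x$. Take $f_0=\nu-1$, $f_1(x,y)=c_xe_p(-2\xi_x\cdot y)$ and $f_2(x,y)=e_p(\xi_x\cdot y)$, for suitable $c_x$ of modulus $1$, and note that $f_1(x,y+z)f_2(x,y+2z)=c_xe_p(-\xi_x\cdot y)$.
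\end{proof}

\begin{proof}[Proof of Lemma~\ref{lower}]
Let $\zeta=\exp(-O(\sigma^{-3}))$ be as in Lemma~\ref{roth} with $a=\sigma/8$. Take $C_1$ so large that $\lambda\leq\sigma^2\zeta/40$ for all $0<\sigma\leq 1$. Set $f:=S/\beta$, so that $0\leq f\leq\nu\leq1/\beta$. By~\eqref{fourier}, we have $\E f\geq\sigma\E\nu\geq\sigma/2$.

Discard those $x$ for which the maximum in~\eqref{fourier} exceeds $\zeta\beta^4$. By Markov's inequality they have density at most $3\ve/(\zeta\beta^5)$, so they contribute at most $3\ve/(\zeta\beta^6)\leq\sigma/8$ to $\E f$. Discard also those $x$ with $\E_yf(x,y)<\sigma/8$, which contribute at most $\sigma/8$. The remaining $x$ contribute at least $\sigma/4$, and each has $\E_yf(x,y)\leq\E_y\nu(x,y)\leq2$. They therefore have density at least $\sigma/8$. For each of them, Lemma~\ref{roth} applies to $f(x,\cdot)$ and $w=\nu(x,\cdot)$. Hence, by~\eqref{closed},
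\[
  \sigma\Lambda(S,S,S,T)=\sigma\beta^3\Lambda(f,f,f,1)\geq\frac{\sigma^2\zeta}{8}\beta^3\geq5\lambda\beta^3.\qedhere
\]
\end{proof}

\section{Control by the cut norm}\label{controlsec}

The next lemma is the densification step, modeled on~\cite{CFZ2}. It exchanges a function majorized by $\nu$ for one majorized by the single weight $\nu_j$.

\begin{lemma}\label{densify}
Suppose that $\ve\leq\beta/3$, and fix $j\in\{0,1,2\}$. Let $g:G^2\to[-1,1]$, and let $f_0,f_1,f_2:G^2\to\R$ satisfy $|f_l|\leq\mu_l$, where $\mu_l\in\{\nu,\nu_l\}$ for each $l$ and $\mu_j=\nu$. Then there is an $\omega:G^2\to\{\pm1\}$ such that
\[
  \Lambda(f_0,f_1,f_2,g)^2\leq2\Lambda'+16\ve\beta^{-5},
\]
where $\Lambda'$ is obtained from $\Lambda(f_0,f_1,f_2,g)$ by replacing $f_j$ with $\omega\nu_j$.
\end{lemma}
\begin{proof}
Write $\{0,1,2\}=\{i,j,k\}$, and define the dual function
\[
  D(x,y):=\E_z\,g(x+z,y-jz)\prod_{l\neq j}f_l(x,y+(l-j)z).
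\]
Then $\Lambda(f_0,f_1,f_2,g)=\E f_jD$. Let $\omega$ be the sign of $D$, with value $1$ where $D=0$, so that $\Lambda'=\E\nu_j|D|$. By the Cauchy--Schwarz inequality and~\eqref{fourier},
\[
  (\E f_jD)^2\leq\E\nu\cdot\E\nu D^2\leq2\,\E\nu D^2.
\]
It therefore suffices to prove that
\begin{align}
  \E\nu D^2&\leq\E\nu_jD^2+2\ve\beta^{-5},\label{removeweight}\\
  \E\nu_jD^2&\leq\E\nu_j|D|+6\ve\beta^{-5}.\label{bounded}
\end{align}

For~\eqref{removeweight}, we use the identity $\nu-\nu_j=(\nu_i-1)\nu_k\nu_j+(\nu_k-1)\nu_j$. Expanding the square writes $\E(\nu_i-1)\nu_k\nu_jD^2$ as an average over $(x,y,z,z')\in G^4$. The function being averaged is $(B_i-\beta_i)(y+ix)/\beta_i$ times four factors. We list these with a direction in which each is invariant, and with the value of $\psi=y+ix$ on that direction.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|c|c}
  \text{factor}&\text{direction}&\psi\\ \hline
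  \nu_j(x,y)\,g(x+z,y-jz)\,g(x+z',y-jz')&(1,-j,-1,-1)&i-j\\
  \nu_k(x,y)&(1,-k,0,0)&i-k\\
  f_i(x,y+(i-j)z)\,f_i(x,y+(i-j)z')&(0,j-i,1,1)&j-i\\
  f_k(x,y+(k-j)z)\,f_k(x,y+(k-j)z')&(0,j-k,1,1)&j-k
\end{array}
\]
No entry in the last column is zero, and $|f_i|,|f_k|\leq1/\beta$. So Lemma~\ref{gvn} bounds the modulus of the average by $\ve\beta_i^{-1}\beta_j^{-1}\beta_k^{-1}\beta^{-4}=\ve\beta^{-5}$. The same bound holds for $\E(\nu_k-1)\nu_jD^2$, on exchanging $i$ and $k$ and omitting the second factor. This proves~\eqref{removeweight}.

For~\eqref{bounded}, observe that $|D|\leq\widetilde D\leq\beta^{-2}$, where
\[
  \widetilde D(x,y):=\E_z\,\mu_i(x,y+(i-j)z)\,\mu_k(x,y+(k-j)z).
\]
Let $\omega'$ be the sign of $\widetilde D-1$. Then $\E|\widetilde D-1|=\E\omega'(\widetilde D-1)$ is a sum of two averages $\Lambda(\cdot,\cdot,\cdot,1)$. Their entries in positions $j,i,k$ are $\omega',\mu_i-1,\mu_k$ and $\omega',1,\mu_k-1$, respectively. Since $\mu_k\leq1/\beta$, Lemma~\ref{columns} gives $\E|\widetilde D-1|\leq6\ve\beta^{-2}$. Thus
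\[
  \E\nu_jD^2\leq\E\nu_j|D|\widetilde D\leq\E\nu_j|D|+\beta^{-3}\E|\widetilde D-1|\leq\E\nu_j|D|+6\ve\beta^{-5}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{control}]
Start with $f_0=f_1=f_2=S/\beta\leq\nu$, and apply Lemma~\ref{densify} for $j=0,1,2$ in turn. If the average has modulus at least $4\theta$ before a step, where $\theta\geq\lambda^4$, then after the step it is at least $8\theta^2-8\ve\beta^{-5}\geq4\theta^2$. Taking $\theta=\lambda,\lambda^2,\lambda^4$, we obtain $\omega_0,\omega_1,\omega_2:G^2\to\{\pm1\}$ with
\[
  \Lambda(\omega_0\nu_0,\omega_1\nu_1,\omega_2\nu_2,g)\geq4\lambda^8.
\]
By the pigeonhole principle, there is a $t\in G$ for which
\[
  \E_{y,z}\,g(t+z,y)\prod_{j=0}^2\omega_j(t,y+jz)\nu_j(t,y+jz)\geq4\lambda^8.
\]
Put $x=t+z$ and $\chi_j(u):=\omega_j(t,u-jt)$. Then $\nu_j(t,y+jz)=\nu_j(x,y)$ and $\omega_j(t,y+jz)=\chi_j(y+jx)$, so the left-hand side is at most $\|g\|_T$.
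\end{proof}

\section{Obtaining a density-increment}\label{incsec}

No inverse theorem is needed here, because the signs in the cut norm already divide $T$ into webs.

\begin{proof}[Proof of Lemma~\ref{increment}]
Let $\lambda$ be as in Lemma~\ref{lower}, so that $\delta=\lambda^9$ and $\lambda\leq1/24$. Each $\beta_j$ is at least $\tau$. Hence $|G|^{-1}\leq\ve\leq\lambda^9\beta^6$, and Lemmas~\ref{lower} and~\ref{control} both apply. Set $g:=S-\alpha T$, which is supported on $T$ and has mean zero. Since $S$ is L-free, only the terms with $z=0$ contribute to $\Lambda(S,S,S,S)$. Therefore
\[
  \Lambda(S,S,S,g)\leq|G|^{-1}-\alpha\Lambda(S,S,S,T)\leq-4\lambda\beta^3.
\]
It follows that $\|g\|_T\geq4\lambda^8$. As $\tau=\beta\E\nu\leq2\beta$ by~\eqref{fourier}, there are $\chi_0,\chi_1,\chi_2:G\to\{\pm1\}$ with
\[
  \E_{x,y}\,g(x,y)\chi_0(y)\chi_1(x+y)\chi_2(2x+y)\geq4\lambda^8\beta\geq2\lambda^8\tau.
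\]
Split each $B_j$ in two according to the value of $\chi_j$. This partitions $T$ into eight webs $T'$, on each of which the product of the signs is constant. The eight numbers $\E gT'$ sum to zero, and their moduli sum to at least $2\lambda^8\tau$. So one of them is at least $\lambda^8\tau/8\geq3\delta\tau$. Finally, $gT'=(S-\alpha)T'$.
\end{proof}

\section{Pseudorandomization}\label{pseudo}

As in~\cite{Peluse}, we combine the inverse theorem with a partition into subspaces on which a polynomial is constant. The following is a weak case of a theorem of Cohen and Tal~\cite{CT}, and we include its short proof.

\begin{lemma}\label{partition}
Let $\ell\geq2$ be an integer, let $\dim G\geq\ell^{64}$, and let $P:G\to\F_p$ be a polynomial of degree at most $3$. Then $G$ can be partitioned into affine subspaces of dimension $\ell$ on each of which $P$ is constant.
\end{lemma}
\begin{proof}
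We claim that if $\deg P\leq d$ with $1\leq d\leq3$, and $\dim G\geq k^4$ with $k\geq2$, then there is a $k$-dimensional subspace on every coset of which $P$ has degree at most $d-1$. The lemma follows by applying this with $(d,k)=(3,\ell^{16})$, then with $(2,\ell^4)$ in each coset, and then with $(1,\ell)$ in each of the resulting cosets.

Let $H$ be the homogeneous part of $P$ of degree $d$. It suffices to find independent vectors $v_1,\dots,v_k$ such that $H(a_1v_1+\dots+a_kv_k)$ is the zero polynomial in the $a_i$. Suppose that we have found $r<k$ such vectors. In $H(a_1v_1+\dots+a_rv_r+av)$, only monomials divisible by $a$ can occur, and there are at most $(r+1)^{d-1}\leq k^2$ of them. Their coefficients are polynomials in $v$ of degree at most $3$ with no constant term. A complement of the span of $v_1,\dots,v_r$ has dimension greater than $k^4-k>3k^2$. By the Chevalley--Warning theorem it contains a nonzero common zero of these coefficients, which we take as $v_{r+1}$.
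\end{proof}

\begin{proof}[Proof of Lemma~\ref{pseudoprop}]
For a cell $Q$, let $\beta_j(Q):=\E_{(x,y)\in Q}B_j(y+jx)$ and
\[
  \Psi(Q):=\E_QF+\ve\sum_{j=0}^2\beta_j(Q)^2\in[-1,2].
\]
Suppose that $Q$ has dimension at least $\ell^{64}$, where $\ell\geq2$, and that $T$ is not $\ve$-uniform on $Q$. We claim that some cell $Q'\subset Q$ of dimension $\ell$ has $\Psi(Q')\geq\Psi(Q)+\ve\kappa^2$.

After translating, we may assume that $Q=V^2$ and that $\|B_j-\beta_j(Q)\|_{U^4}>\ve$ on $V$ for some $j$. By Theorem~\ref{U4}, there is a polynomial $P$ on $V$ of degree at most $3$ with $|\E_V(B_j-\beta_j(Q))e_p(P)|\geq\kappa$. Partition $V$ into affine subspaces $U$ as in Lemma~\ref{partition}. Since $P$ is constant on each $U$, the mean of $|\E_UB_j-\beta_j(Q)|$ over the parts is at least $\kappa$.

If $U$ is a coset of the subspace $W$, then $\{(x,y)\in V^2:y+jx\in U\}$ is a union of $|V|/|W|$ cosets of $W^2$. Each of these is a cell $Q'$ with $\beta_j(Q')=\E_UB_j$. We have thus partitioned $Q$ into cells of dimension $\ell$. Choose one of them, $Q'$, uniformly at random. Then $\E_{Q'}F$ has mean $\E_QF$, each $\beta_i(Q')$ has mean $\beta_i(Q)$, and $\beta_j(Q')$ has variance at least $\kappa^2$. So $\Psi(Q')$ has mean at least $\Psi(Q)+\ve\kappa^2$, which proves the claim.

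Starting from $G^2$, apply the claim for as long as $T$ fails to be $\ve$-uniform on the current cell, taking $\ell=k^{64^{M-r}}$ at the $r$th step. As $M$ steps would increase $\Psi$ by at least $4$, the process stops earlier. The final cell $Q$ has dimension at least $k$, and
\[
  \E_QF\geq\Psi(Q)-3\ve\geq\Psi(G^2)-3\ve\geq\E F-3\ve.\qedhere
\]
\end{proof}

\section{The density-increment argument}\label{dinc}

\begin{proof}[Proof of Theorem~\ref{main}]
Choose the absolute constant $C$ so that $\log_7(5^C)\geq1$. Let $S\subset\F_p^n\times\F_p^n$ be L-free, with density $\sigma>0$. Let $\delta$ be as in Lemma~\ref{increment}, set
\[
  R:=\lceil1/\delta\rceil,\qquad\ve:=\delta^{18R},\qquad k:=\lceil1/\ve\rceil,
\]
and let $\kappa=\kappa(\ve)$ and $M$ be as in Lemma~\ref{pseudoprop}. We claim that
\begin{equation}\label{nbound}
  n<k^{64^{MR}}.
\end{equation}

Suppose not. For $0\leq r\leq R$, we construct a space $G_r$, an $\ve$-uniform web $T_r\subset G_r^2$ of density $\tau_r$, and an L-free set $S_r\subset T_r$ of density $\alpha_r$ in $T_r$, such that
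\[
  \dim G_r\geq k^{64^{M(R-r)}},\qquad\tau_r\geq\delta^r,\qquad\alpha_r\geq\sigma+r\delta.
\]
This gives $\alpha_R>1$, which is impossible.

Begin with $G_0=\F_p^n$, $T_0=G_0^2$ and $S_0=S$. Suppose that the construction has reached some $r<R$. Then $|G_r|^{-1}\leq\ve\leq\delta\tau_r^{18}$ and $3\ve\leq\delta\tau_r$. Lemma~\ref{increment} provides a web $T'\subset T_r$ with $\E(S_r-\alpha_r)T'\geq3\delta\tau_r$. In particular $1-\alpha_r\geq3\delta$, so the function
\[
  F:=(S_r-\alpha_r-\delta)T'
\]
takes values in $[-1,1]$, and $\E F\geq2\delta\tau_r$. By Lemma~\ref{pseudoprop}, there is a cell $Q$ of dimension at least $k^{64^{M(R-r-1)}}$ on which $T'$ is $\ve$-uniform and for which
\[
  \E_QF\geq2\delta\tau_r-3\ve\geq\delta\tau_r.
\]
Since $F\leq T'$, the set $T'\cap Q$ has density at least $\delta\tau_r$ in $Q$. Since $\E_QF>0$, the set $S_r\cap T'\cap Q$ has density at least $\alpha_r+\delta$ in $T'\cap Q$. Translate $Q$ to the form $G_{r+1}^2$, and take $T_{r+1}$ and $S_{r+1}$ to be the translates of these two sets. This completes the construction and proves~\eqref{nbound}.

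Now $R\leq k\ll1/\ve\leq1/\kappa$, so~\eqref{nbound} gives $\log_3N\ll MR+k\ll\kappa^{-4}$. Taking two more logarithms,
\[
  \log_5N\ll(\log(1/\ve))^A=(18R\log(1/\delta))^A\ll\delta^{-2A}.
\]
Hence $\log_6N\ll\log(1/\delta)\ll\sigma^{-3}$, as required.
\end{proof}

The size of $\kappa$ matters only in the last paragraph. Any version of Theorem~\ref{U4} in which $1/\kappa$ is bounded by a tower of absolutely bounded height gives Theorem~\ref{peluse}. Mili\'cevi\'c's quasipolynomial bound~\cite{MilU4} replaces $\log_6$ by $\log_5$ in Theorem~\ref{main}.

\end{document}
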